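\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage[breaklinks,colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{fct*}{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\newcommand{\dslash}{\mathord\sslash}
\newcommand{\actson}{\curvearrowright}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tS}{\mathrm{S}}
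\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\GL}{\widehat{G}_L}
\newcommand{\cls}[1]{\langle #1 \rangle}

\begin{document}

\title[Almost locally $\aleph_0$-categorical theories]{Almost locally $\aleph_0$-categorical theories and compactifications of locally Roelcke precompact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{locally Roelcke precompact groups, local $\aleph_0$-categoricity, Lascar group, reducts, number of separable models}
\subjclass[2020]{03C15, 03C35, 03C66, 22F50}

\begin{abstract}
  Ben Yaacov and Tsankov showed that locally $\aleph_0$-categorical structures, whose theories have models made of non-interacting components at infinite distance, are classified up to bi-interpretability by their automorphism groups.
  We extend their theorem to the case where the components may interact in a bounded number of ways.
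  The complete invariant is then the automorphism group $G$ together with a compactification $G \to K$, where $K$ is the Lascar group of the theory, and all compactifications occur.

  We also show that the bound on interaction follows from counting models.
  If components, and unions of elementary substructures at infinite distance, are elementary, then unbounded interaction yields continuum many separable models.
  Such a theory has a unique separable model with infinitely many components if and only if it is the theory of a reduct of a locally $\aleph_0$-categorical structure.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Recall that a topological group is \emph{locally Roelcke precompact} if some neighbourhood of the identity can be covered, for each neighbourhood $U$ of the identity, by a set $UFU$ with $F$ finite \cite{Rosendal,Zielinski}.
When the whole group can be so covered, it is \emph{Roelcke precompact}.
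Polish groups of the latter kind are the automorphism groups of $\aleph_0$-categorical metric structures, which they determine up to bi-interpretability \cite{BT16,BK}.
Ben Yaacov and Tsankov \cite{BT} recently found the local counterpart of this correspondence.

Let $M$ be a separable structure with an unbounded metric $d$, let $T = \Th(M)$, and let $G = \Aut(M)$.
(For a bounded metric, everything below reduces to ordinary $\aleph_0$-categoricity.)
In other models of $T$, the metric may be infinite, and splits them into \emph{components}.
Two sets are \emph{far} if no component meets both.
Say that $M$ is \emph{componentwise $\aleph_0$-categorical} if every component is an elementary substructure and the separable ones are isomorphic to $M$.
It is \emph{locally $\aleph_0$-categorical} if, in addition, the components do not interact: a map between models is elementary as soon as it is elementary on each component and keeps distinct components apart.

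On the side of the group, write $M^n \dslash G$ for the metric space of orbit closures in $M^n$.
Call the action $G \actson M$ \emph{admissible} if $M \dslash G$ is compact and each $M^n \dslash G$ is proper.
Equivalently, $M \dslash G$ is compact, $G$ is locally Roelcke precompact, and the action is coarsely proper.
A $G$-invariant binary predicate $P$ is \emph{properly $G$-invariant} if $P(x,gy)$ has a limit as $g \to \infty$, and there is a similar notion in every arity.
The main theorem of \cite{BT} reads as follows.

\begin{fct*}
  The structure $M$ is locally $\aleph_0$-categorical if and only if $G \actson M$ is admissible and every atomic formula is properly $G$-invariant.
  In that case:
  \begin{itemize}
  \item $M$ is bi-definable with a structure $M^G$ built from the action alone;
  \item the definable predicates are the uniformly continuous, properly $G$-invariant ones;
  \item a locally $\aleph_0$-categorical structure $N$ is bi-interpretable with $M$ if and only if $\Aut(N) \cong G$.
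  \end{itemize}
\end{fct*}

Two features of this theorem set it apart from the $\aleph_0$-categorical one.
First, the absence of interaction is an axiom, and is not derived from categoricity.
Second, the class that it describes is not closed under reducts.
The example given in \cite{BT} is $(\bZ,s,Q)$, where $s$ is the successor and $Q(x,y)$ says that $x - y$ is even.
Our goal is to address both points by extending the theorem to a larger class.

\medskip

Say that $T$ has \emph{bounded interaction} if the number of types over a set $B$ of finite tuples far from $B$ is bounded independently of $B$.
Say that $M$ is \emph{almost locally $\aleph_0$-categorical} if it is componentwise $\aleph_0$-categorical and $T$ has bounded interaction.
A \emph{compactification} of $G$ is a continuous homomorphism $\rho\colon G \to K$ with dense image in a compact metrisable group.
A $G$-invariant binary predicate $P$ is \emph{properly $\rho$-invariant} if $P(x,gy)$ converges whenever $g \to \infty$ and $\rho(g)$ converges (see Definition~\ref{dfn:RhoInvariant} for higher arities).
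Our first result is the following (see Theorems~\ref{thm:Definable}, \ref{thm:Characterisation}, \ref{thm:Realisation}, and~\ref{thm:Interpretation}).

\begin{thm*}
  The following are equivalent:
  \begin{enumerate}
  \item The structure $M$ is almost locally $\aleph_0$-categorical.
  \item The action $G \actson M$ is admissible and, for some compactification $\rho$ of $G$, every atomic formula is properly $\rho$-invariant.
  \end{enumerate}
  When they hold, there is a least such compactification $\rho_M\colon G \to K$, where $K$ is the Lascar group of $T$.
  Moreover:
  \begin{itemize}
  \item $M$ is bi-definable with a structure $M^{G,\rho_M}$ built from the action and $\rho_M$ alone.
  \item The definable predicates are the uniformly continuous, properly $\rho_M$-invariant ones.
  \item An almost locally $\aleph_0$-categorical structure $N$ is bi-interpretable with $M$ if and only if the pairs $(\Aut(N),\rho_N)$ and $(G,\rho_M)$ are isomorphic.
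  \item Every compactification of every Polish group that is locally Roelcke precompact, but not Roelcke precompact, arises in this way.
  \end{itemize}
\end{thm*}

The theorem of Ben Yaacov and Tsankov is the case where $K$ is trivial.

Bounded interaction is still a hypothesis on interaction, and one would like to deduce it from a count of models.
Call $T$ \emph{decomposable} if components are elementary substructures, and so is every non-empty union of pairwise far elementary substructures.
This allows a great deal of interaction: for instance, $\Th(\bZ,<)$ is decomposable.
The next result involves no assumption on $G$ (see Theorem~\ref{thm:ManyModels}).

\begin{thm*}
  A decomposable theory either has bounded interaction or has $2^{\aleph_0}$ separable models.
\end{thm*}

Combining the two theorems, we obtain a characterisation by categoricity, which turns out to describe the reducts as well (see Theorem~\ref{thm:Reducts}).

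\begin{thm*}
  The following are equivalent:
  \begin{enumerate}
  \item $T$ is decomposable and has exactly one separable model with infinitely many components.
  \item $T$ is decomposable, $M$ is componentwise $\aleph_0$-categorical, and $T$ has fewer than $2^{\aleph_0}$ separable models.
  \item $M$ is almost locally $\aleph_0$-categorical and $\rho_M$ is surjective.
  \item The action $G \actson M$ is admissible, and every atomic formula is properly $G_0$-invariant for some closed normal subgroup $G_0$ with $G/G_0$ compact.
  \item $M$ is a reduct of a locally $\aleph_0$-categorical structure.
  \end{enumerate}
\end{thm*}

Thus a compact quotient of the automorphism group is the only thing that can prevent a reduct with an unbounded metric from being locally $\aleph_0$-categorical.
In \cite[Theorem~6.4]{BT}, only reducts with an unchanged automorphism group are treated.

\begin{cor*}
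  If $G$ has no non-trivial compact quotient, then $M$ is locally $\aleph_0$-categorical if and only if $T$ is decomposable and has exactly one separable model with infinitely many components.
\end{cor*}

Decomposability cannot be dropped from the last two theorems, nor be required only of unions of whole components (Example~\ref{exm:Product}).
We do not classify structures with unbounded interaction.

\medskip

Besides the results of \cite{BT} quoted above and in Fact~\ref{fct:BT}, we use several ideas from elsewhere.
Passing through the sort of elementary embeddings of the prime model is the method of \cite{BK} and \cite[Section~5]{BT}.
The Galois group is that of Lascar \cite{Lascar,CLPZ}; see Hrushovski \cite{Hrushovski} for related questions in local logic.
Bounded interaction is analogous to the bound on coordinatewise non-algebraic types by which Braunfeld and Laskowski \cite{BL:Types} characterise mutually algebraic theories.
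Producing many models by cutting exchangeable families down to prescribed finite sizes is an idea from the study of universal theories \cite{MPW,BL:Siblings}.
Here the objects being exchanged are whole components, on which an isomorphism may act through the infinite group $G$.


\section{Components and frames}

We work in continuous logic \cite{BBHU}, with the conventions of \cite[Section~2]{BT}.
In particular, the metric is a predicate with values in the compact interval $[0,\infty]$.
Other predicates may be rescaled to take values in $[0,1]$.
Languages are separable, ``definable'' means without parameters, and finite satisfiability is meant in the approximate sense.
Superscripts on group elements and tuples are indices.

Throughout, $M$ is a separable structure whose metric $d$ is finite and unbounded, $T = \Th(M)$, $G = \Aut(M)$, and $\fC \succeq M$ is a monster model.

\begin{dfn}
  The \emph{components} of a model of $T$ are the classes of the relation $d(x,y) < \infty$.
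  A model is \emph{local} if it has one component.
  Two sets or tuples are \emph{far} if no component meets both; note that this is a closed condition.
  \begin{itemize}
  \item $M$ is \emph{componentwise $\aleph_0$-categorical} if every component of a model of $T$ is an elementary substructure, and every separable local model is isomorphic to $M$.
  \item $T$ is \emph{decomposable} if every component of a model of $T$ is an elementary substructure, and so is the union of any non-empty family of pairwise far elementary substructures.
  \end{itemize}
\end{dfn}

Let $A$ be an unbounded, complete, separable metric space and let $H \leq \Iso(A)$ be closed.
We equip $A^n$ with the maximum metric, and write $[a] \in A^n \dslash H$ for the orbit closure of $a$.
The action is \emph{admissible} if $A \dslash H$ is compact and every $A^n \dslash H$ is proper.
Equivalently, for all $n$ and $R$, the $n$-tuples of diameter at most $R$ form a compact subset of $A^n \dslash H$.

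\begin{dfn}[{\cite[Definitions~4.1 and~4.3]{BT}}]
  Let $\sim$ be an equivalence relation on $n$.
  For $x \in A^n$ and $g = (g_I) \in H^{n/{\sim}}$, define $gx \in A^n$ by $(gx)_I = g_I x_I$ for each class $I$.
  Write $g^k \rightsquigarrow \infty$ if $d(g^k_I y, g^k_J y) \to \infty$ for all classes $I \neq J$ and some (any) $y \in A$.
  A predicate $P$ on $A^n$ is \emph{properly $H$-invariant} if $P(g^k x)$ converges for all $\sim$, all $x$, and all $g^k \rightsquigarrow \infty$.
\end{dfn}

We also write $h^k \to \infty$ if $d(y,h^k y) \to \infty$.
The following is taken from \cite{BT}.

\begin{fct}
  \label{fct:BT}
  \leavevmode
  \begin{enumerate}
  \item \label{i:Coarse} The action $H \actson A$ is admissible if and only if $A \dslash H$ is compact, $H$ is locally Roelcke precompact, and the action is coarsely proper (Theorem~1.10).
    In that case $h^k \to \infty$ means that $h^k$ leaves every coarsely bounded set, so this notion and $\rightsquigarrow$ depend only on the topological group $H$.
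  \item \label{i:Exists} A Polish group that is locally Roelcke precompact but not Roelcke precompact acts admissibly on its left completion, for a suitable metric (Fact~1.6 and Corollary~1.11).
  \item \label{i:Compact} If $A \dslash H$ is compact, there is a compact $C \subseteq A$ with $HC$ dense (Lemma~1.3).
  \item \label{i:AG} Let $A^H$ be the structure on $A$ with the predicates $d(x,Ha)$ for all finite tuples $a$.
    Then $\Aut(A^H) = H$.
    If the action is admissible, $A^H$ is locally $\aleph_0$-categorical, and its definable predicates are the uniformly continuous, properly $H$-invariant ones (Proposition~2.11, Theorems~3.13 and~4.4).
  \item \label{i:Prime} If $M$ is prime, then $[a] \mapsto \tp(a)$ is an isometry from $M^n \dslash G$ onto the space of isolated $n$-types (Fact~2.9).
  \item \label{i:Localising} In a locally $\aleph_0$-categorical structure, every unbounded definable metric is localising, that is, its components are those of the definition of local $\aleph_0$-categoricity (Proposition~3.10).
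  \end{enumerate}
\end{fct}

We first determine what admissibility alone says about $T$.
The arguments are adapted from \cite[Corollary~3.11 and Theorem~6.4]{BT}.

\begin{prp}
  \label{prp:Componentwise}
  The structure $M$ is componentwise $\aleph_0$-categorical if and only if $G \actson M$ is admissible.
  In that case $M$ is prime, and every type of finite diameter is isolated.
\end{prp}
\begin{proof}
  Assume that the action is admissible.
  The map $[a] \mapsto \tp(a)$ is $1$-Lipschitz, so the types of $n$-tuples of $M$ of diameter at most $R$ form a metrically compact set $X_R \subseteq \tS_n(T)$.
  This set is closed in the logic topology, and the two topologies agree on it.
  The types of diameter less than $R$ form an open set, in which those realised in $M$ are dense, so they all lie in $X_R$.
  Hence every type of finite diameter is isolated and realised in $M$, and every separable local model is atomic, and thus isomorphic to $M$.

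  Let $a$ be a non-empty finite tuple in a component of a model $N$, and suppose that $\inf_y \varphi(a,y) < r$.
  A tuple $a'$ of the same type in $M$ has a witness $b' \in M$, with $\varphi(a',b') < r$ and $d(a'_0,b') < R$ for some finite $R$.
  The existence of such a witness depends only on the type, so $a$ has one in its own component.
  By the Tarski--Vaught test, the component is an elementary substructure.

  Conversely, assume that $M$ is componentwise $\aleph_0$-categorical.
  By Löwenheim--Skolem, every finite tuple in a component lies in an elementary copy of $M$.
  Thus $M$ is prime, and the isolated types are exactly those of finite diameter.
  The types of diameter at most $R$ form a closed set of isolated types, which is therefore metrically compact.
  We conclude by Fact~\ref{fct:BT}\ref{i:Prime}.
\end{proof}

Let $\Autf(\fC)$ be the normal subgroup of $\Aut(\fC)$ generated by the pointwise stabilisers of small elementary substructures.
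Two tuples are \emph{Lascar equivalent}, written $a \equiv^L a'$, if they lie in the same orbit of $\Autf(\fC)$.

\begin{lem}
  \label{lem:Move}
  Assume that components are elementary substructures, and let $Z \subseteq \fC$ be small.
  \begin{enumerate}
  \item \label{i:MoveOver} If $N \preceq \fC$ is small and $a$ is a small tuple far from $N$, then some $a' \equiv_N a$ is far from $Z$.
  \item \label{i:MoveLascar} Every small tuple is Lascar equivalent to one that is far from $Z$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $a'$ realise an extension of $\tp(a/N)$ to $N \cup Z$ that is finitely satisfiable in $N$, and let $z \in Z$.
  If $z$ is far from $N$, then it is far from $a'$ by finite satisfiability.
  Otherwise $z$ lies in a component that meets $N$, and $a'$ is far from $N$.
  This proves \ref{i:MoveOver}.
  Since $d$ is unbounded, every small tuple misses some component of $\fC$, and that component contains a small model.
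  So \ref{i:MoveLascar} follows.
\end{proof}

For the rest of this section, assume that $M$ is componentwise $\aleph_0$-categorical.
A \emph{frame} is an elementary embedding $e\colon M \to \fC$, and a \emph{configuration} is a small family of frames with pairwise far images.
Fix a dense sequence $\xi$ in $M$ and identify $e$ with $e(\xi)$.
Since $M$ is prime, $\tp(\xi)$ is isolated and the frames form an interpretable sort $D$.
Its interpretation $D^M$ is the left completion $\GL$ of $G$ (see the proof of \cite[Lemma~5.6]{BT}).
Let $\tS_n^D$ be the compact metrisable space of types of $n$-tuples of frames.
The types of elements of $G^n$ are dense in it.

\begin{lem}
  \label{lem:Frames}
  \leavevmode
  \begin{enumerate}
  \item \label{i:FramesDefinable} Let $P\colon M^n \to [0,1]$ be uniformly continuous.
    Suppose that $P(g^k_0 x_0, \ldots, g^k_{n-1} x_{n-1})$ converges whenever $x \in M^n$ and the types of $g^k \in G^n$ converge in $\tS_n^D$.
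    Then $P$ is definable.
  \item \label{i:FramesInterpret} $M$ is bi-interpretable with $\GL$, equipped with the structure induced from $M$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $C \subseteq M$ be compact with $GC$ dense.
  For $e \in D^n$ and $t \in C^n$, write $et = (e_i(t_i))_i$.
  Since frames are isometric, $e_i(t_i)$ is a uniform limit of coordinates of $e_i(\xi)$, and the map
  \begin{gather*}
    \pi\colon \tS_n^D \times C^n \to \tS_n(T), \qquad (\tp(e),t) \mapsto \tp(et)
  \end{gather*}
  is continuous.
  It has dense image, so it is surjective.

  For \ref{i:FramesDefinable}, let $F(q,t) = \lim_k P(g^k t)$, where $\tp(g^k) \to q$.
  By interlacing sequences, we see that $F$ is well defined.
  It is continuous in $q$ and uniformly equicontinuous in $t$, and hence continuous.
  Suppose that $\pi(q,t) = \pi(q',t')$.
  Realise $q$ and $q'$ by $e$ and $e'$ with $et = e't'$, and choose $(g^k,h^k) \in G^{2n}$ whose types converge to $\tp(e,e')$.
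  Then $d(g^k t, h^k t') \to 0$, so $F(q,t) = F(q',t')$.
  Therefore $F$ factors through a continuous function on $\tS_n(T)$, which agrees with $P$ on the dense set $(GC)^n$.

  For \ref{i:FramesInterpret}, the pair $(M,D^M)$ is an interpretational expansion of $M$.
  The compact space $C$ is interpretable as a constant sort in any structure \cite[Remark~5.5]{BT}.
  Through the map $(e,t) \mapsto e(t)$, every formula of the pair $(M,D^M)$ pulls back to a continuous function on some $\tS_m^D \times C^n$, that is, to a predicate definable in $D^M$.
  This applies in particular to the metric, and identifies $M$ with a complete quotient of $D^M \times C$.
  Thus the pair is also an interpretational expansion of $D^M$.
\end{proof}


\section{Bounded interaction and the Galois group}

\begin{dfn}
  The theory $T$ has \emph{bounded interaction} if there is a cardinal $\mu$ such that, for every subset $B$ of a model of $T$, the finite tuples far from $B$ realise at most $\mu$ types over $B$.
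  The structure $M$ is \emph{almost locally $\aleph_0$-categorical} if it is componentwise $\aleph_0$-categorical and $T$ has bounded interaction.
\end{dfn}

We show that under this hypothesis, components interact only through their Lascar types.

\begin{prp}
  \label{prp:Lascar}
  Assume that components are elementary substructures and that $T$ has bounded interaction.
  If $a \equiv^L a'$ are small tuples, both far from a small set $B$, then $a \equiv_B a'$.
\end{prp}
\begin{proof}
  We may assume that $a$ is finite, that the bound $\mu$ is infinite, and that $\mu^+$ is small.
  Let $\Omega$ be the set of types over $\fC$, in the variables of $a$, of tuples far from $\fC$.
  It is invariant under $\Aut(\fC)$, and $|\Omega| \leq \mu$.

  We claim that if $a$ is far from a small set $B$, then $\tp(a/B)$ extends to a member of $\Omega$.
  By Lemma~\ref{lem:Move}, there are pairwise far conjugates $(a_i,B_i)$ of $(a,B)$, for $i < \mu^+$.
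  Each $a_j$ is far from $\bigcup_i B_i$, so infinitely many of them have the same type over this union.
  If $a_i$ is one of these, then $\tp(a_i/B_i)$ has infinitely many pairwise far realisations.
  A finite set is far from all but finitely many of them.
  By compactness, $\tp(a_i/B_i)$ extends to a member of $\Omega$, and so does its conjugate $\tp(a/B)$.

  Choose a small set over which the members of $\Omega$ have distinct restrictions.
  Its conjugates have the same property, and one of them, say $B_a$, is far from $a$.
  Let $\omega(a)$ be the unique member of $\Omega$ extending $\tp(a/B_a)$.
  By the claim applied to $B \cup B_a$, the type $\omega(a)$ extends $\tp(a/B)$ for every small $B$ far from $a$.
  This property characterises $\omega(a)$.
  Hence $\omega(a) = \omega(a')$ is an invariant equivalence relation with at most $\mu$ classes.

  Such a relation holds between the terms of any indiscernible sequence, since the sequence can be stretched.
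  Two tuples with the same type over a small model start indiscernible sequences with a common tail, namely a Morley sequence in a coheir.
  Therefore $\omega$ is constant on Lascar classes, and the conclusion follows.
\end{proof}

\begin{cor}
  \label{cor:Decomposable}
  Under the same hypotheses:
  \begin{enumerate}
  \item \label{i:Replace} If $(a_i)_{i<r}$ and $(a'_i)_{i<r}$ are two families of pairwise far tuples, and $a_i \equiv^L a'_i$ for all $i$, then they have the same type.
  \item The theory $T$ is decomposable.
  \end{enumerate}
\end{cor}
\begin{proof}
  Choose $a''_i \equiv^L a_i$, pairwise far and far from both families.
  By Proposition~\ref{prp:Lascar}, replacing the $a_i$ by the $a''_i$ one at a time does not change the type.
  The same holds for the $a'_i$, which proves \ref{i:Replace}.

  Let $N$ be the union of pairwise far small models $N_j \preceq \fC$; it is a closed set.
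  Given $b \in \fC$, choose $i$ such that $b$ is far from $N_j$ for all $j \neq i$.
  Let $b'$ realise an extension of $\tp(b/N_i)$ to $N$ that is finitely satisfiable in $N_i$.
  Then $b'$ is also far from $N_j$ for $j \neq i$, and $(N_i,b) \equiv^L (N_i,b')$.
  By Proposition~\ref{prp:Lascar}, $\tp(b/N) = \tp(b'/N)$, and this type is finitely satisfiable in $N$.
  So $N \preceq \fC$ by the Tarski--Vaught test.
\end{proof}

For the rest of this section, let $M$ be almost locally $\aleph_0$-categorical, and let $K = \Aut(\fC)/\Autf(\fC)$ be the Lascar group of $T$.
Each frame $e$ is the restriction to $M$ of an automorphism of $\fC$, whose class $\cls{e} \in K$ depends only on $e$.
We have $\cls{e} = \cls{f}$ if and only if $e \equiv^L f$.
For $x \in \GL$, we have $\cls{e \circ x} = \cls{e} \cls{x}$.
In particular,
\begin{gather*}
  \rho_M\colon G \to K, \qquad g \mapsto \cls{g}
\end{gather*}
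is a homomorphism.
An automorphism of $\fC$ multiplies the classes of all frames on the left by the same element.
Thus $c(e,f) = \cls{e}^{-1}\cls{f}$ depends only on $\tp(e,f)$, and defines a surjection $c\colon \tS_2^D \to K$.
We give $K$ the quotient topology.

\begin{prp}
  \label{prp:Galois}
  The group $K$ is a compact metrisable topological group, and $\rho_M$ is continuous with dense image.
  Every small family in $K$ is the family of classes of some configuration.
  The type of a configuration $(e_i)$ is determined by the elements $c(e_i,e_j)$.
\end{prp}
\begin{proof}
  The second assertion follows from Lemma~\ref{lem:Move}\ref{i:MoveLascar}.
  For the third, consider two configurations with the same values of $c$.
  Applying an automorphism, we may assume that they agree at one index.
  Corresponding frames are then Lascar equivalent, and Corollary~\ref{cor:Decomposable}\ref{i:Replace} applies.

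  By Proposition~\ref{prp:Lascar}, $\cls{f} = \cls{f'}$ if and only if $f \equiv_e f'$ for some frame $e$ far from both.
  This is a closed condition on $\tp(f,f')$.
  Now $c(p) = c(q)$ if and only if there are frames with $\tp(e,f) = p$, $\tp(e,f') = q$, and $\cls{f} = \cls{f'}$.
  So the fibres of $c$ define a closed equivalence relation, and $K$ is compact and metrisable.
  The graph of multiplication is the image of $\tS_3^D$ under the continuous map $\tp(e,f,f') \mapsto (c(e,f),c(f,f'),c(e,f'))$.
  It is therefore closed, so multiplication is continuous.
  Inversion is induced by exchanging the two variables.
  Finally, $\rho_M(g) = c(1,g)$ is continuous, and has dense image because $c(g,h) = \rho_M(g^{-1}h)$ and $G^2$ has dense image in $\tS_2^D$.
\end{proof}

We can now recover the spaces $\tS_n^D$ from $G$ and $\rho_M$.

\begin{prp}
  \label{prp:Convergence}
  The types of a sequence $g^k \in G^n$ converge in $\tS_n^D$ if and only if there are an equivalence relation $\sim$ on $n$, a tuple $u \in \GL^n$, and a sequence $h^k \rightsquigarrow \infty$ in $G^{n/{\sim}}$ such that
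  \begin{itemize}
  \item $(h^k_I)^{-1} g^k_i \to u_i$ for every class $I$ and $i \in I$; and
  \item $\rho_M(h^k_I)^{-1} \rho_M(h^k_J)$ converges for all classes $I$ and $J$.
  \end{itemize}
\end{prp}
\begin{proof}
  Suppose that $\tp(g^k) \to \tp(e)$, and let $i \sim j$ if $e_i$ and $e_j$ lie in the same component.
  For each class $I$, the frames $e_I$ lie in one copy of $M$, so $\tp(e_I)$ is realised by some $u_I \in \GL^I$.
  The restrictions of this type to finitely many coordinates are isolated, so on each of them the convergence is metric.
  By Fact~\ref{fct:BT}\ref{i:Prime} and a diagonal argument, there are $h^k_I \in G$ with $(h^k_I)^{-1} g^k_i \to u_i$ for $i \in I$.
  Since frames in distinct classes are far, $h^k \rightsquigarrow \infty$.
  The sequences $c(g^k_i,g^k_j)$ converge, and $c(h^k_I,g^k_i) \to \cls{u_i}$ for $i \in I$.
  Hence $c(h^k_I,h^k_J)$ converges too.

  Conversely, assume the two conditions.
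  Every limit point of $\tp(h^k)$ is the type of a configuration with prescribed values of $c$.
  By Proposition~\ref{prp:Galois}, $\tp(h^k)$ converges.
  Composition with $u_i$ is a definable map on $D$, so the types of the tuples $(h^k_I u_i)_{I,\, i \in I}$ converge.
  These tuples are asymptotic to $g^k$.
\end{proof}


\section{Definability in almost locally $\aleph_0$-categorical structures}

Fix an admissible action $G \actson A$.
Recall that a \emph{compactification} of $G$ is a continuous homomorphism $\rho\colon G \to K$ with dense image, where $K$ is a compact metrisable group.
A compactification is a \emph{quotient} of $\rho$ if it is obtained by composing $\rho$ with a continuous homomorphism.
Two compactifications are \emph{equivalent} if each is a quotient of the other.

\begin{dfn}
  \label{dfn:RhoInvariant}
  A predicate $P$ on $A^n$ is \emph{properly $\rho$-invariant} if it is $G$-invariant and $P(g^k x)$ converges for every $\sim$, every $x \in A^n$, and every $g^k \rightsquigarrow \infty$ in $G^{n/{\sim}}$ such that all the sequences $\rho(g^k_I)$ converge.
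\end{dfn}

For trivial $K$, this is proper $G$-invariance.
In general, the property passes from a quotient of $\rho$ to $\rho$ itself.

\begin{lem}
  \label{lem:Quotient}
  Let $\rho\colon G \to K$ and $\rho'\colon G \to K'$ be compactifications.
  \begin{enumerate}
  \item \label{i:Unbounded} If $O \subseteq K$ is open and non-empty and $y \in A$, then $\rho^{-1}(O)y$ is unbounded.
  \item \label{i:Quotient} If $\rho'(h^k)$ converges whenever $h^k \to \infty$ and $\rho(h^k)$ converges, then $\rho'$ is a quotient of $\rho$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Finitely many sets $\rho(g)O$ cover $K$, so finitely many left translates of $\rho^{-1}(O)$ cover $G$.
  Since $Gy$ is unbounded, \ref{i:Unbounded} follows.

  For \ref{i:Quotient}, suppose that $\rho(g^k) \to 1$.
  By \ref{i:Unbounded}, there are $h^k$ with $\rho(h^k) \to 1$, $h^k \to \infty$, and $g^k h^k \to \infty$.
  Interlacing the last two sequences, we see that $\rho'(h^k)$ and $\rho'(g^k h^k)$ have the same limit, so $\rho'(g^k) \to 1$.
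  Thus $\rho(g) \mapsto \rho'(g)$ is a well-defined continuous homomorphism on $\rho(G)$, and it extends to $K$.
\end{proof}

A \emph{datum} is a triple $\delta = ({\sim},x,\kappa)$ with $x \in A^n$ and $\kappa \in K^{n/{\sim}}$.
A sequence $a^k \in A^n$ \emph{tends to} $\delta$ if there is $g^k \rightsquigarrow \infty$ in $G^{n/{\sim}}$ with $d(a^k,g^k x) \to 0$ and $\rho(g^k_I) \to \kappa_I$ for all $I$.
By interlacing, a uniformly continuous, $G$-invariant predicate $P$ is properly $\rho$-invariant if and only if $P(a^k) - P(b^k) \to 0$ whenever $(a^k)$ and $(b^k)$ tend to a common datum $\delta$.
We then write $P(\delta)$ for the common limit.

\begin{lem}
  \label{lem:Quantifiers}
  The uniformly continuous, properly $\rho$-invariant predicates are closed under connectives, dummy variables, substitution of variables, uniform limits, and quantifiers.
\end{lem}
\begin{proof}
  Only quantifiers require an argument.
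  Let $P(x,y)$ be such a predicate, where $y$ is a single variable, and let $P'(x) = \sup_y P(x,y)$.
  Let $a^k = g^k x$ and $b^k = h^k x$, where $g^k, h^k \rightsquigarrow \infty$ and both $\rho(g^k)$ and $\rho(h^k)$ converge to $\kappa$.
  Suppose that $P'(a^k) \geq P'(b^k) + 2\varepsilon$ along a subsequence, and choose $y^k$ with $P(a^k,y^k) \geq P'(a^k) - \varepsilon$.
  To reach a contradiction, it suffices to find $z^k$ such that $(a^k,y^k)$ and $(b^k,z^k)$ tend to a common datum along a further subsequence.
  Passing to subsequences freely, we have two cases.

  Suppose first that $y^k$ stays at bounded distance from $a^k_I$ for some class $I$.
  The tuples $(x_I,(g^k_I)^{-1}y^k)$ have bounded diameter.
  By admissibility, we may assume that they are asymptotic to $u^k (x'_I,y')$ for a fixed tuple $(x'_I,y')$ and some $u^k \in G$, and that $\rho(u^k) \to \lambda$.
  Since $u^k x'_I \to x_I$, multiplying $g^k_I$ and $h^k_I$ on the right by $u^k$ preserves the property $\rightsquigarrow \infty$.
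  Let $z^k = h^k_I (g^k_I)^{-1} y^k$.
  Then both sequences tend to the datum obtained from $({\sim},x,\kappa)$ by adding the new index to $I$, and replacing $x_I$ by $(x'_I,y')$ and $\kappa_I$ by $\kappa_I\lambda$.

  Suppose now that $d(y^k,a^k_i) \to \infty$ for all $i$.
  Since $A \dslash G$ is compact, we may assume that $d(y^k,u^k y') \to 0$ and $\rho(u^k) \to \lambda$.
  By Lemma~\ref{lem:Quotient}\ref{i:Unbounded}, there are $v^k \in G$ with $\rho(v^k) \to \lambda$ and $d(v^k y',b^k_i) \to \infty$ for all $i$.
  Let $z^k = v^k y'$.
  Then both sequences tend to the datum with one new class, carrying $y'$ and $\lambda$.
\end{proof}

\begin{thm}
  \label{thm:Definable}
  Let $M$ be almost locally $\aleph_0$-categorical.
  A predicate on $M^n$ is definable if and only if it is uniformly continuous and properly $\rho_M$-invariant.
  If every atomic formula is properly $\rho$-invariant for a compactification $\rho$, then $\rho_M$ is a quotient of $\rho$.
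\end{thm}
\begin{proof}
  If $g^k \rightsquigarrow \infty$ and all $\rho_M(g^k_I)$ converge, then $\tp(g^k)$ converges by Proposition~\ref{prp:Convergence}.
  Hence so does $\tp(g^k x)$ for each $x$, and every definable predicate is properly $\rho_M$-invariant.

  Conversely, let $P$ be uniformly continuous and properly $\rho_M$-invariant.
  We check the condition of Lemma~\ref{lem:Frames}\ref{i:FramesDefinable}.
  Let $x \in M^n$, let the types of $g^k \in G^n$ converge, and take $\sim$, $u$, and $h^k$ as in Proposition~\ref{prp:Convergence}.
  Since $P$ is $G$-invariant, we may translate on the left so that $h^k_I = 1$ for one fixed class $I$.
  Then all $\rho_M(h^k_J)$ converge, so the tuples $(g^k_i x_i)_i$ tend to a datum based on $(u_i x_i)_i$.
  Therefore $P$ converges along them.

  For the last assertion, every formula is properly $\rho$-invariant by Lemma~\ref{lem:Quantifiers}.
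  So if $h^k \to \infty$ and $\rho(h^k)$ converges, then $\tp(1,h^k)$ converges in $\tS_2^D$, and so does $\rho_M(h^k) = c(1,h^k)$.
  Apply Lemma~\ref{lem:Quotient}\ref{i:Quotient}.
\end{proof}

\begin{thm}
  \label{thm:Characterisation}
  The structure $M$ is almost locally $\aleph_0$-categorical if and only if $G \actson M$ is admissible and there is a compactification $\rho$ of $G$ for which every atomic formula is properly $\rho$-invariant.
  In that case, $M$ is locally $\aleph_0$-categorical if and only if $\rho_M$ is trivial.
\end{thm}
\begin{proof}
  Necessity follows from Proposition~\ref{prp:Componentwise} and Theorem~\ref{thm:Definable}.
  Conversely, under these conditions $M$ is componentwise $\aleph_0$-categorical, and every formula is properly $\rho$-invariant by Lemma~\ref{lem:Quantifiers}.
  Every model of $T$ embeds elementarily in an ultrapower $M^\cU$ with $\cU$ countably incomplete, so it is enough to count types there.

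  Let $a \in (M^\cU)^n$ be represented by a family $(a^j)_j$, and let $\sim$ be its partition into components.
  For each class $I$, the tuples $a^j_I$ have bounded diameter for $\cU$-almost all $j$, so $[a^j_I]$ converges along $\cU$ to some $[x_I]$.
  By countable incompleteness, there are $g^j_I \in G$ with $\lim_\cU d(a^j_I, g^j_I x_I) = 0$.
  Let $\kappa_I = \lim_\cU \rho(g^j_I)$, and call $\delta = ({\sim},x,\kappa)$ a datum for $a$.
  Given a formula $\varphi$, we can choose a sequence of indices along which $a^j$ tends to $\delta$ and $\varphi(a^j)$ tends to $\varphi(a)$.
  Thus $\varphi(a) = \varphi(\delta)$.

  If $a$ and $b$ are far, then the juxtaposition of a datum for $a$ and a datum for $b$ is a datum for $ab$.
  So if $a$ is far from $B$, any datum for $a$ determines $\tp(a/B)$.
  There are at most $2^{\aleph_0}$ data, so $T$ has bounded interaction.

  By Theorem~\ref{thm:Definable}, $\rho_M$ is trivial if and only if every atomic formula is properly $G$-invariant.
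  The last assertion thus follows from the theorem of \cite{BT} quoted in the introduction.
\end{proof}

\begin{thm}
  \label{thm:Realisation}
  Let $G \actson A$ be admissible, and let $\rho\colon G \to K$ be a compactification.
  Up to bi-definability, there is a unique almost locally $\aleph_0$-categorical structure $M = A^{G,\rho}$ on $(A,d)$ such that $\Aut(M) = G$ and $\rho_M$ is equivalent to $\rho$.
  Moreover, $A^{G,\rho'}$ is a reduct of $A^{G,\rho}$ if and only if $\rho'$ is a quotient of $\rho$.
\end{thm}
\begin{proof}
  Uniqueness and the last assertion follow from Theorem~\ref{thm:Definable}.
  For existence, let $d_K \leq 1$ be a compatible bi-invariant metric on $K$.
  Let $\xi_m \in A^m$ consist of the first $m$ terms of a dense sequence.
  For $m \geq 1$ and $x,y \in A^m$, define
  \begin{gather*}
    P_m(x,y) = 1 \wedge \inf_{g,h \in G} \Bigl( m\, d(x,g\xi_m) + m\, d(y,h\xi_m) + d_K\bigl(\rho(g),\rho(h)\bigr) \Bigr).
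  \end{gather*}
  This predicate is Lipschitz and $G$-invariant.
  If $\sim$ separates two coordinates of $x$, or two coordinates of $y$, then $P_m$ is eventually $1$ along any sequence $\rightsquigarrow \infty$.
  For the remaining partitions, note that $P_m(gx,hy)$ is a Lipschitz function of $(\rho(g),\rho(h))$.
  So $P_m$ is properly $\rho$-invariant.

  Let $M$ be the expansion of $A^G$ by the $P_m$.
  Then $\Aut(M) = G$, and $M$ is almost locally $\aleph_0$-categorical by Fact~\ref{fct:BT}\ref{i:AG} and Theorem~\ref{thm:Characterisation}.
  By Theorem~\ref{thm:Definable}, $\rho_M$ is a quotient of $\rho$.

  The sets $U_m = \{u \in G : d(\xi_m,u\xi_m) < 1/m\}$ form a decreasing basis of neighbourhoods of the identity, and
  \begin{gather*}
    0 \leq d_K\bigl(\rho(g),\rho(h)\bigr) - P_m(g\xi_m,h\xi_m) \leq 2 \sup_{u \in U_m} d_K\bigl(1,\rho(u)\bigr).
  \end{gather*}
  The right-hand side tends to $0$.
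  Suppose that $h^k \to \infty$ and $\rho_M(h^k)$ converges.
  Then $P_m(g\xi_m,h^k\xi_m)$ converges for all $m$ and $g$, so $d_K(\rho(g),\rho(h^k))$ converges for all $g$.
  Since $\rho(G)$ is dense, $\rho(h^k)$ converges.
  By Lemma~\ref{lem:Quotient}\ref{i:Quotient}, $\rho$ is a quotient of $\rho_M$.
\end{proof}

Together with Fact~\ref{fct:BT}\ref{i:Exists}, this shows that all the pairs $(G,\rho)$ announced in the introduction occur.


\section{Interpretation in almost locally $\aleph_0$-categorical structures}

As in \cite[Section~5]{BT}, two structures are \emph{bi-interpretable} if they have a common interpretational expansion.
Two pairs $(G,\rho)$ and $(G',\rho')$ are \emph{isomorphic} if there is an isomorphism of topological groups $\theta\colon G \to G'$ such that $\rho' \circ \theta$ is equivalent to $\rho$.

\begin{thm}
  \label{thm:Interpretation}
  Two almost locally $\aleph_0$-categorical structures $M$ and $N$ are bi-interpretable if and only if the pairs $(\Aut(M),\rho_M)$ and $(\Aut(N),\rho_N)$ are isomorphic.
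\end{thm}
\begin{proof}
  Let $M^*$ be a common interpretational expansion.
  Restriction identifies $\Aut(M^*)$ with $\Aut(M)$ and with $\Aut(N)$, as topological groups.
  It also identifies the models of the three theories, together with the elementary embeddings between them.
  The three theories therefore have the same groups $\Aut(\fC)$ and $\Autf(\fC)$, and the same frames.
  The restriction maps between the spaces of types of pairs of frames are continuous bijections of compact spaces, and hence homeomorphisms.
  Since $K$, its topology, and $\rho_M$ were defined from these objects, the two pairs are isomorphic.

  Conversely, identify the two pairs with a single pair $(G,\rho)$.
  Both $M$ and $N$ induce a structure on $\GL$.
  A predicate on $\GL^n$ is definable in the structure induced by $M$ if and only if it is continuous and converges along every sequence in $G^n$ whose types converge in $\tS_n^D$.
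  By Proposition~\ref{prp:Convergence} and Fact~\ref{fct:BT}\ref{i:Coarse}, the class of such sequences depends only on $(G,\rho)$.
  So the two induced structures are bi-definable, and we conclude by Lemma~\ref{lem:Frames}\ref{i:FramesInterpret}.
\end{proof}


\section{Counting separable models}

In the next theorem, $M$ need not be componentwise $\aleph_0$-categorical.

\begin{thm}
  \label{thm:ManyModels}
  If $T$ is decomposable and does not have bounded interaction, then it has $2^{\aleph_0}$ pairwise non-isomorphic separable models with infinitely many components.
\end{thm}
\begin{proof}
  \emph{Step 1: a sequence witnessing unbounded interaction.}
  Given a formula $\varphi(x,y)$, a number $R$, and a subset $B$ of a model, consider the pseudo-metric
  \begin{gather*}
    \sup_{b \in B^y} |\varphi(a,b) - \varphi(a',b)|
  \end{gather*}
  on the tuples of diameter at most $R$ that are far from $B$.
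  Suppose that it is always totally bounded.
  As the language is separable, the finite tuples far from $B$ that lie in a single component then realise at most $2^{\aleph_0}$ types over $B$, for every $B$.
  Adding the components of a tuple to $B$ one at a time, we get the same bound for all finite tuples far from $B$, contrary to our assumption.

  So there are $\varphi$, $R$, $\varepsilon > 0$, tuples $a_n$ in $\fC$ of diameter at most $R$, and tuples $b_{nm}$ far from all the $a_l$, such that $|\varphi(a_n,b_{nm}) - \varphi(a_m,b_{nm})| \geq 2\varepsilon$ for $n < m$.
  By Ramsey's theorem, we may assume that
  \begin{gather*}
    |\varphi(a_l,b_{nm}) - \varphi(a_n,b_{nm})| \geq \varepsilon \quad \text{for all } n < m < l,
  \end{gather*}
  or that the same holds with $a_m$ in place of $a_n$.
  Let $b_n = b_{2n,2n+1}$, and rename $a_{2n}$ (in the first case) or $a_{2n+1}$ (in the second) as $a_n$.
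  Then
  \begin{gather}
    \label{eq:Witness}
    |\varphi(a_n,b_n) - \varphi(a_m,b_n)| \geq \varepsilon \quad \text{for all } n < m.
  \end{gather}
  All the conditions involved are closed, so we may assume that $(a_n,b_n)_n$ is indiscernible.
  In particular, the $a_n$ have a common type, and so do the $b_n$.

  \emph{Step 2: an array.}
  By decomposability and Löwenheim--Skolem, a non-empty countable set lies in a separable model that meets no further components.
  Thus the $a_n$ lie in a model far from all the $b_n$.
  By Lemma~\ref{lem:Move}\ref{i:MoveOver}, we may move the $b_n$ over this model so that they become pairwise far.
  This preserves \eqref{eq:Witness} and the type of each $b_n$.

  Extend $a_n$ to a countable tuple $\eta_n$ that is dense in a separable local model.
  Extend $b_n$ to a countable tuple $\gamma_n$ that is dense in a separable model meeting only the components of $b_n$.
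  Choosing these by conjugation, we may assume that the $\eta_n$ have a common type, and so do the $\gamma_n$.
  Let $r$ be the number of components that $\gamma_n$ meets.
  The closure of $\bigcup_n \gamma_n$ is a model $N$ far from all the $\eta_n$.
  By Lemma~\ref{lem:Move}\ref{i:MoveOver}, there are pairwise far tuples $\eta_{n,t} \equiv_N \eta_n$, for $n,t \in \bN$.

  By Ramsey's theorem and compactness, we may assume that the sequences $(\eta_{n,t})_t$ are mutually indiscernible over $N$.
  Call $(\gamma_n,(\eta_{n,t})_t)$ the $n$th \emph{column}, and extract an indiscernible sequence of columns indexed by $\bQ$.
  We obtain an array with the following properties, the last of which comes from the closed condition \eqref{eq:Witness}.
  \begin{enumerate}[label=(A\arabic*)]
  \item \label{A:Far} The tuples $\gamma_q$ and $\eta_{q,t}$ are pairwise far.
    Each $\gamma_q$ is dense in a model with $r$ components, and each $\eta_{q,t}$ is dense in a local model $X_{q,t}$.
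  \item \label{A:Columns} The sequence of columns is indiscernible.
  \item \label{A:Rows} Each sequence $(\eta_{q,t})_t$ is indiscernible over the rest of the array.
  \item \label{A:Witness} If $p < q$, then $\eta_{p,t} \not\equiv_{\gamma_p} \eta_{q,t}$ for all $t$.
  \end{enumerate}

  \emph{Step 3: the models.}
  Let $S$ be a non-empty set of positive multiples of $r+1$, and choose a map $\ell\colon \bQ \to S$ all of whose fibres are dense.
  Let $N_S$ be the closure of the union of the $\gamma_q$ and of the $\eta_{q,t}$ with $t < \ell(q)$.
  By \ref{A:Far} and decomposability, it is a separable model of $T$, with $r + \ell(q)$ components in column $q$.
  We recover $S$ from its isomorphism type.

  Define a graph on the components of $N_S$.
  Distinct components $X$ and $Y$ are adjacent if some isomorphism $X \to Y$, together with the identity on $N_S \setminus (X \cup Y)$, is a partial elementary map.
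  This graph is an isomorphism invariant.
  By \ref{A:Rows}, $X_{q,t}$ and $X_{q,t+1}$ are adjacent when $t + 1 < \ell(q)$.

  We claim that $X_{q,t}$ has no neighbour outside column $q$.
  Suppose that it is adjacent to a component $Y$ in column $q' \neq q$, and let $y$ be the image of $\eta_{q,t}$ in $Y$.
  Then
  \begin{gather}
    \label{eq:Adjacent}
    y \equiv_{\gamma_p} \eta_{q,t} \quad \text{for every } p \neq q',
  \end{gather}
  including $p = q$.
  Choose $p < q$ with $q' \notin [p,q]$.
  By \ref{A:Columns}, there is an automorphism of $\fC$ that sends column $q$ to column $p$ and fixes column $q'$, and hence $y$, pointwise.
  Applying it to $y \equiv_{\gamma_q} \eta_{q,t}$ gives $y \equiv_{\gamma_p} \eta_{p,t}$.
  Together with \eqref{eq:Adjacent}, this contradicts \ref{A:Witness}, and proves the claim.

  Every order automorphism of $\bQ$ that preserves $\ell$ induces an automorphism of $N_S$, by \ref{A:Columns}.
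  Since the fibres of $\ell$ are dense, those that fix $q$ send any $q' \neq q$ to infinitely many points.
  So a vertex with a neighbour outside its own column has infinite degree.

  Let $\Gamma_S$ be the subgraph induced on the vertices of finite degree.
  Its edges lie within columns, and by the claim it contains every $X_{q,t}$ with $t < \ell(q)$.
  Therefore column $q$ contributes one connected piece of $\Gamma_S$ of size between $\ell(q)$ and $\ell(q) + r$, and its other connected pieces have size at most $r$.
  Rounding the sizes that exceed $r$ down to multiples of $r+1$, we recover $S$.
\end{proof}

When interaction is bounded, the number of models can be read off the compactification.

\begin{prp}
  \label{prp:Spectrum}
  Let $M$ be almost locally $\aleph_0$-categorical.
  If $\rho_M$ is surjective, then $T$ has exactly one separable model with $n$ components for each $1 \leq n \leq \aleph_0$.
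  Otherwise, $T$ has $2^{\aleph_0}$ separable models with infinitely many components.
\end{prp}
\begin{proof}
  By Corollary~\ref{cor:Decomposable}, the separable models are the unions of the non-empty countable configurations.
  Two frames with the same image differ by an element of $G$.
  So each component $X$ of a separable $N \preceq \fC$ determines a coset $\cls{X} = \cls{e}\rho_M(G)$, where $e$ is any frame onto $X$, and every element of this coset is the class of such a frame.
  If $\rho_M$ is surjective, we may choose all the frames of class $1$.
  By Proposition~\ref{prp:Galois}, the model is then determined by its number of components.

  Otherwise, $\rho_M(G)$ has infinite index in $K$.
  Indeed, an analytic subgroup of finite index is open by Pettis's theorem \cite[Theorem~9.9]{Kechris}, and hence closed, while $\rho_M(G)$ is dense.
  An isomorphism between separable models extends to an automorphism of $\fC$, which translates all the cosets by one element of $K$.
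  Therefore the equivalence relation $\cls{X} = \cls{Y}$ on components is an isomorphism invariant.
  By Proposition~\ref{prp:Galois}, the sizes of its classes can be any infinite set of positive integers.
\end{proof}


\section{Reducts}

\begin{thm}
  \label{thm:Reducts}
  Let $M$ be a separable structure with an unbounded metric, $T = \Th(M)$, and $G = \Aut(M)$.
  The following are equivalent:
  \begin{enumerate}
  \item \label{r:Categorical} $T$ is decomposable and has exactly one separable model with infinitely many components.
  \item \label{r:Few} $T$ is decomposable, $M$ is componentwise $\aleph_0$-categorical, and $T$ has fewer than $2^{\aleph_0}$ separable models.
  \item \label{r:Onto} $M$ is almost locally $\aleph_0$-categorical and $\rho_M$ is surjective.
  \item \label{r:Subgroup} The action $G \actson M$ is admissible, and there is a closed normal subgroup $G_0$ with $G/G_0$ compact such that every atomic formula is properly $G_0$-invariant.
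  \item \label{r:Reduct} $M$ is a reduct of a locally $\aleph_0$-categorical structure.
  \end{enumerate}
\end{thm}
\begin{proof}
  \ref{r:Categorical} or \ref{r:Few} $\Rightarrow$ \ref{r:Onto}.
  Assume \ref{r:Categorical}, and let $N$ be a separable local model.
  By Lemma~\ref{lem:Move}\ref{i:MoveLascar} and decomposability, there is a separable model with infinitely many components, all isomorphic to $N$.
  The same is true of $M$, so $N \cong M$.
  Thus $M$ is componentwise $\aleph_0$-categorical under either hypothesis.
  By Theorem~\ref{thm:ManyModels}, $T$ has bounded interaction, and by Proposition~\ref{prp:Spectrum}, $\rho_M$ is surjective.

  \ref{r:Onto} $\Rightarrow$ \ref{r:Categorical} and \ref{r:Few}.
  By Corollary~\ref{cor:Decomposable} and Proposition~\ref{prp:Spectrum}.

  \ref{r:Onto} $\Rightarrow$ \ref{r:Subgroup}.
  Let $G_0 = \ker \rho_M$.
  By the open mapping theorem for Polish groups, $G/G_0 \cong K$ is compact.
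  A properly $\rho_M$-invariant predicate is properly $G_0$-invariant, so Theorem~\ref{thm:Definable} applies.

  \ref{r:Subgroup} $\Rightarrow$ \ref{r:Reduct}.
  Let $a^k \in M^n$ have bounded diameter.
  Passing to a subsequence, we may assume that $d(a^k,g^k x) \to 0$ for some $x$ and $g^k \in G$, and that $g^k G_0 \to g G_0$.
  Since the quotient map is open, we can write $g^k = h^k f^k$ with $h^k \in G_0$ and $f^k \to g$.
  Then $d(a^k,h^k g x) \to 0$, so $a^k$ converges in $M^n \dslash G_0$.
  Hence $G_0 \actson M$ is admissible.
  By Fact~\ref{fct:BT}\ref{i:AG}, $M^{G_0}$ is locally $\aleph_0$-categorical and $M$ is a reduct of it.

  \ref{r:Reduct} $\Rightarrow$ \ref{r:Onto}.
  Let $M$ be a reduct of a locally $\aleph_0$-categorical structure $M'$, and let $H = \Aut(M') \leq G$.
  By Fact~\ref{fct:BT}\ref{i:Localising}, $d$ is localising for $M'$.
  So $H \actson M$ is admissible, and every formula is properly $H$-invariant.
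  The map $M^n \dslash H \to M^n \dslash G$ is a continuous surjection that preserves the diameters of tuples, so $G \actson M$ is admissible as well.
  The theory of $M'$ has bounded interaction by Theorem~\ref{thm:Characterisation}.
  So does $T$, since each of its models embeds elementarily in the reduct of a model of $\Th(M')$.
  Thus $M$ is almost locally $\aleph_0$-categorical.

  If $h^k \to \infty$ with $h^k \in H$, then $\tp(1,h^k)$ converges by proper $H$-invariance, so $\rho_M(h^k)$ converges.
  Interlacing $(h^k)$ with $(hh^k)$, we see that $\rho_M(h) = 1$ for every $h \in H$.
  Now let $U = \{g \in G : d(a,ga) < \varepsilon\}$, where $a \in M^n$.
  The tuples in $Ga$ all have the same diameter, so the image of $Ga$ in $M^n \dslash H$ is totally bounded.
  This gives a finite set $F$ with $G = HFU$.
  The Polish group $G/\ker\rho_M$ is therefore totally bounded, and hence compact.
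  Its image in $K$ is dense and closed, so $\rho_M$ is surjective.
\end{proof}

By Theorems~\ref{thm:Realisation} and~\ref{thm:Interpretation}, these structures are classified up to bi-interpretability by the pairs $(G,G_0)$, where $G_0 = \ker\rho_M$ may be any closed normal subgroup with compact quotient.
If $G$ has no non-trivial compact quotient, then \ref{r:Onto} says that $\rho_M$ is trivial, and we obtain the corollary stated in the introduction.


\section{Examples}

\begin{exm}
  By Pontryagin duality, the compactifications of $\bZ$ correspond to the countable subgroups $\Lambda$ of the circle, via $\rho_\Lambda(n) = (\lambda^n)_{\lambda \in \Lambda}$.
  Let $M_\Lambda$ be $(\bZ,d,s)$, expanded by the predicates $|\lambda^x - \lambda^y|$ for $\lambda \in \Lambda$.
  These predicates are properly $\rho_\Lambda$-invariant.
  By Lemma~\ref{lem:Quotient}\ref{i:Quotient}, $\rho_\Lambda$ is the least compactification with this property, so $M_\Lambda$ is bi-definable with $\bZ^{\bZ,\rho_\Lambda}$.
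  The automorphisms of $\bZ$ preserve each $\Lambda$.
  Therefore every almost locally $\aleph_0$-categorical structure with automorphism group $\bZ$ is bi-interpretable with exactly one $M_\Lambda$.

  The conditions of Theorem~\ref{thm:Reducts} hold exactly when $\Lambda$ is finite.
  The trivial group gives $(\bZ,s)$, and $\Lambda = \{\pm 1\}$ gives the structure $(\bZ,s,Q)$ of \cite[Example~6.3]{BT}.
\end{exm}

\begin{exm}
  Let $f(v) = \max(0,1 - \|v\|)\, v$ on $\bR^n$, and expand the Euclidean metric space by the inner product $f(y-x) \cdot f(w-z)$, as a predicate in four variables.
  This compares the directions of short segments that may be arbitrarily distant from each other.
  The automorphism group is still $\bR^n \rtimes O(n)$.
  The structure is almost locally $\aleph_0$-categorical, and $\rho_M$ is the projection onto $O(n)$.
  It is a reduct of the locally $\aleph_0$-categorical structure $M^{G_0}$, where $G_0$ is the group of translations.
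\end{exm}

\begin{exm}
  The Urysohn space is locally $\aleph_0$-categorical \cite[Section~6]{BT}.
  Its isometry group is extremely amenable \cite{Pestov}, so it has no non-trivial compactification.
  Hence an expansion of the Urysohn space by isometry-invariant predicates either adds nothing new or has unbounded interaction.
  In the second case, its theory is not decomposable or has $2^{\aleph_0}$ separable models.
\end{exm}

\begin{exm}
  Consider $(\bZ,<)$ with its usual metric.
  The models of its theory are the ordered sums of copies of $\bZ$, and the elementary substructures are the non-empty unions of components.
  So the structure is componentwise $\aleph_0$-categorical, and its theory is decomposable.
  The far types over a model correspond to the cuts in its order of components, so interaction is unbounded.
  There are indeed $2^{\aleph_0}$ countable models, as Theorem~\ref{thm:ManyModels} predicts.
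\end{exm}

Our last example shows that decomposability is needed in Theorems~\ref{thm:ManyModels} and~\ref{thm:Reducts}.

\begin{exm}
  \label{exm:Product}
  Let $M = \bZ \times \bN$, with the map $(n,a) \mapsto (n+1,a)$ and the two equivalence relations given by the coordinates.
  Let the distance between $(n,a)$ and $(m,b)$ be $|n-m|$ if $a = b$, and $|n-m| + 1$ otherwise.
  Then $G = \bZ \times \Sym(\bN)$ acts admissibly.
  The models of $T$ are the products $Z \times X$, where $Z$ is a disjoint union of copies of $(\bZ,s)$ and $X$ is an infinite set.
  Every non-empty union of components is an elementary substructure, and $T$ has exactly one separable model with $n$ components for each $1 \leq n \leq \aleph_0$.
  However, the points of one component realise $|X|$ types over another, so interaction is unbounded.
  In particular, $M$ is not a reduct of a locally $\aleph_0$-categorical structure.
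  Decomposability fails because two far elementary substructures may use different subsets of $X$.
\end{exm}

\end{document}
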